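# A Sharp Ceiling on the *g*-Mode Frequencies of Newly Born Strange Quark Stars in General Relativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the gravity modes ($g$-modes) of newly born strange quark stars (SQSs) in general relativity, with metric perturbations retained. The only expansion parameter is the integrated buoyancy $\eta$, which is at most a few per cent in the quark matter considered. To leading order in $\eta$, the squared frequencies obey a sum rule that holds for any equation of state and any entropy and lepton profile. Under explicit conditions on the sound speed and compactness, it gives $\sum_k\omega_k^2\le\frac65\eta_+M/[R^2(R-M)]$ for $l=2$. Here $\eta_+$ measures the isobaric decrease of the trace anomaly $\varepsilon-3p$ across the star. The constant $6/5$ is optimal. For massless quarks with vector repulsion of any strength, a $1.4\,M_\odot$, 12 km star with a monotonic profile has no quadrupole $g$-mode above 0.33 kHz, while 0.21 kHz can be reached. Thus SQS frequencies have a ceiling, but the reported order-of-magnitude gap between SQSs and neutron stars is not model independent.

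## I. Introduction

Gravitational waves from a Galactic supernova would carry the oscillation frequencies of the compact star formed in it. The $g$-modes are of special interest because their restoring force, buoyancy, is sensitive to the constituents of the star. They may therefore help to decide whether the remnant is a neutron star (NS) or an SQS.

Fu, Wei and Liu [1] found the lowest quadrupole $g$-mode at 720–780 Hz for newly born NSs and at 63–82 Hz for SQSs in the MIT bag model. They traced the difference to the relativistic motion of the quarks and the resulting relation $p\simeq\varepsilon/3+\mathrm{const}$. Fu, Bai and Liu [2] obtained 100–115 Hz in the Nambu–Jona-Lasinio (NJL) model and concluded that the order-of-magnitude gap is model independent. Both calculations are Newtonian, use the Cowling approximation, and take their profiles from one supernova simulation.

Later studies have treated cold quark matter with vector interactions [3], hybrid stars in full general relativity [4], warm nucleonic matter [5] and quarkyonic matter [6]. Empirical frequency relations have also been fitted [7,8]. These works obtain the frequencies numerically, one model at a time. To our knowledge, none gives a bound that covers all stratifications, which is what a model-independent test requires.

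In this work we derive such a bound, Eq. (21), and show that it is nearly attained. It follows from a relativistic sum rule, Eq. (14). We then bound the buoyancy of quark matter uniformly in the vector coupling, Eq. (27).

Several ingredients are known. Finn [9] developed a slow-motion formalism for relativistic $g$-modes and recognized that $\delta g_{tr}$ must be kept. The algebraic relation between $\delta g_{tr}$ and a stationary polar flow appears in Ref. [10]. Expressing a sum of eigenvalues as the trace of a Green function is classical.

Section II reduces the oscillation equations to one second-order equation. Section III derives the sum rule, and Sec. IV turns it into a bound in terms of mass and radius. Section V treats quark matter. Section VI discusses the frequencies, and Sec. VII concludes.

## II. Nonradial Oscillations of a Relativistic Star

We consider a nonrotating, unmagnetized perfect-fluid star and set $G=c=1$. Its metric is $ds^2=-e^{2\Phi}dt^2+e^{2\Lambda}dr^2+r^2d\Omega_2^2$, with $e^{-2\Lambda}=1-2m/r$. With $h=\varepsilon+p$, equilibrium requires

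$$p'=-h\Phi',\qquad \Phi'=e^{2\Lambda}\frac{m+4\pi r^3p}{r^2},\qquad \Phi'+\Lambda'=4\pi rhe^{2\Lambda}.\tag{1}$$

The star is self-bound, so $p(R)=0$ and $h(R)>0$. We write $\Omega^2(r)=e^{2\Phi}\Phi'/r$ for the squared Kepler frequency. At the surface, $\Omega^2(R)=M/R^3$.

Let $c_s$ be the adiabatic sound speed. The stratification is described by

$$A=\frac1h\left(\frac{p'}{c_s^2}-\varepsilon'\right),\tag{2}$$

and the squared Brunt–Väisälä frequency is $e^{2\Phi-2\Lambda}\Phi'A$. We define

$$\eta=\int_0^R|A|\,dr,\qquad \eta_+=\int_0^R\max(A,0)\,dr.\tag{3}$$

For a polar mode with $l\ge2$ and time dependence $e^{-i\omega t}$, the metric perturbation in the Regge–Wheeler gauge is

$$\delta(ds^2)=\left[-e^{2\Phi}H\,dt^2+2\,\partial_tJ\,dt\,dr-e^{2\Lambda}H\,dr^2-r^2K\,d\Omega_2^2\right]Y_{lm}.\tag{4}$$

The fluid displacement has radial component $\xi Y_{lm}$ and angular components $\zeta r^{-2}\nabla^aY_{lm}$, with $\nabla$ the gradient on the unit sphere. Put $L=l(l+1)$. The linearized Einstein equations [11,12] are

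$$K'-H'-2\Phi'H=-\omega^2e^{-2\Phi}J,\tag{5}$$

$$(m+4\pi r^3p)K'=\frac{L-2}{2}(K-H)-\frac{2m}{r}H-8\pi r^2\delta p-\omega^2re^{-2\Phi}(e^{-2\Lambda}J+rK),\tag{6}$$

$$K'+\left(\frac1r-\Phi'\right)K-\frac Hr=-\frac{LJ}{2r^2}-8\pi he^{2\Lambda}\xi,\tag{7}$$

$$(e^{\Phi-\Lambda}J)'=-e^{\Phi+\Lambda}(H+K+16\pi h\zeta).\tag{8}$$

Our $H$, $K$, $J$ are $r^lH_0$, $r^lK$, $-r^{l+1}H_1$ of Ref. [12]. The algebraic relation of that reference follows by eliminating $K'$ between Eqs. (6) and (7).

The angular Euler equation is

$$\delta p/h=\omega^2e^{-2\Phi}\zeta-H/2.\tag{9}$$

The radial Euler equation is $\omega^2e^{-2\Phi}(e^{2\Lambda}\xi+J)=[\delta p'+(\delta\varepsilon+\delta p)\Phi']/h+H'/2$. Inserting the adiabatic relation $\delta\varepsilon=\delta p/c_s^2+hA\xi$ and Eq. (9), we obtain

$$(e^{-2\Phi}\zeta)'=e^{-2\Phi}(e^{2\Lambda}\xi+J)+\frac{A}{\omega^2}\left(\frac{\delta p}{h}-\Phi'\xi\right).\tag{10}$$

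Solutions must be regular at the center and satisfy two conditions at $r=R$. The first is $\delta p=h\Phi'\xi$. The second is that $K/H$ equal its value for an outgoing wave, which differs by $O(\omega^2R^2)$ from its value for the decaying static solution.

Now let $\eta\to0$ with the shape $A/\eta$ fixed. The background tends to an unstratified star. The $g$-modes are the modes for which $\omega^2/\eta$ has a finite nonzero limit. Introduce

$$X=-\frac{L}{16\pi}e^{\Phi-\Lambda}J,\qquad \tilde H=H/\omega^2,\qquad \tilde K=K/\omega^2.$$

Equations (9) and (7) give $\delta p$ and $\xi$ algebraically. Equations (5), (6), (8) and (10) then form a fourth-order system for $(X,\zeta,\tilde H,\tilde K)$. Since $A/\omega^2$ stays finite, the coefficients of this system are regular at $\eta=0$.

At $\eta=0$, Eqs. (7)–(9) become

$$\xi=\frac{X}{r^2he^{\Phi+\Lambda}},\qquad \zeta=\frac{X'}{Lhe^{\Phi+\Lambda}},\qquad \delta p=0.\tag{11}$$

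The first surface condition becomes $X(R)=0$. With $P=e^{-3\Phi-\Lambda}/h$, Eq. (10) becomes

$$\mathcal DX\equiv-(PX')'+\frac{Pe^{2\Lambda}}{r^2}\left(L-16\pi r^2h\right)X=\frac{1}{\omega^2}\,\frac{LP\Omega^2A}{r}\,X,\tag{12}$$

with $X\propto r^{l+1}$ at the center.

The remaining Eqs. (5) and (6) become the static tidal equations for $(\tilde H,\tilde K)$, with sources linear in $X$ and $\zeta$. The limiting system is therefore triangular. Its boundary determinant is $X(R)$ times the determinant of the static problem, and the latter is nonzero if the tidal deformability is finite.

We assume that the tidal deformability is finite and that $\mathcal D$ is positive. Both properties are proved in Sec. IV for the stars to which Eq. (21) applies. The zeros of $X(R)$, as a function of $\eta/\omega^2$, are then simple. Hence the eigenvalues of Eq. (12) give the $g$-mode frequencies of the full theory, with relative corrections $O(\eta)$. All frequency statements below are made to this order. No expansion in $M/R$ is involved.

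In the Cowling approximation, the continuity equation again gives Eq. (11), and one obtains Eq. (12) without the term $16\pi r^2h$. Dropping this term increases $\mathcal D$. By the min–max principle, the Cowling approximation therefore underestimates every $g$-mode frequency. This accounts for the sign of the error found numerically in Ref. [4].

## III. Sum Rule for the *g*-Modes

Let $X_1$ and $X_2$ solve $\mathcal DX=0$, with $X_1$ regular at the center and $X_2(R)=0$. Put $u=rX_1'/X_1$ and $v=-rX_2'/X_2$. On the diagonal, the Green function of $\mathcal D$ is

$$\mathcal G(r,r)=\frac{X_1X_2}{P(X_1'X_2-X_1X_2')}=\frac{r}{P\,(u+v)}.\tag{13}$$

The values $\omega_k^2$ are the nonzero eigenvalues of $\mathcal G^{1/2}w\,\mathcal G^{1/2}$, where $w=LP\Omega^2A/r$. Split $w$ into its positive and negative parts. By Mercer's theorem each part gives an operator of finite trace, equal to the integral of that part against $\mathcal G(r,r)$. Therefore

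$$\sum_k\omega_k^2=\int_0^R\mathcal K(r)A(r)\,dr,\qquad \mathcal K=\frac{L\,\Omega^2}{u+v}.\tag{14}$$

The kernel $\mathcal K$ depends only on the unstratified star.

If $A<0$ on some interval, a trial function supported there shows that some $\omega_k^2$ are negative. These are convective instabilities. Replacing $A$ by $\max(A,0)$ can only raise the positive eigenvalues. For every profile, the oscillatory modes thus satisfy

$$\omega_1^2\le\sum_{\omega_k^2>0}\omega_k^2\le\eta_+\sup_r\mathcal K(r).\tag{15}$$

This bound is optimal. Concentrate $A\ge0$ in a thin layer at $r_0$, and take $X=\mathcal G(r,r_0)$ in the Rayleigh quotient. Then

$$\omega_1^2\ge\frac{\int w(r)\,\mathcal G(r,r_0)^2\,dr}{\mathcal G(r_0,r_0)}\;\longrightarrow\;\eta_+\mathcal K(r_0)$$

as the layer shrinks. The supremum of $\omega_1^2$ at given $\eta_+$ is therefore exactly $\eta_+\sup\mathcal K$.

Two checks are available for a homogeneous Newtonian star, for which

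$$\mathcal K=\frac{L}{2l+1}\frac{M}{R^3}\left[1-(r/R)^{2l+1}\right].$$

First, a thin layer reproduces the known frequency of a small density jump [13]. Second, for $l=2$ and $A=2\eta r/R^2$, Eq. (12) is solved by a spherical Bessel function, and

$$\omega_k^2=\frac{12\,\eta}{j_k^2}\frac{M}{R^3},\qquad j_k=5.763,\ 9.095,\ 12.323,\dots\tag{16}$$

where $j_k$ are the zeros of $j_2$. Since $\sum j_k^{-2}=1/14$, the sum is $\frac67\eta M/R^3$, in agreement with Eq. (14).

## IV. Bound in Terms of Mass and Radius

From now on $l=2$. Suppose that the unstratified star has $c_0^2\le c_s^2\le1$, with $c_0^2\ge1/4$. Define

$$C=m/r,\qquad E=4\pi r^2\varepsilon,\qquad \Pi=4\pi r^2p,\qquad \mathcal C=\max_r\,(C+\Pi).$$

The density decreases outward, so $E\le3C$. Also $\kappa=c_s^{-2}-1$ lies between 0 and 3.

Equation (1) gives $-P'/P=\Phi'+\Lambda'-\kappa\Phi'$. The equation $\mathcal DX=0$ then becomes

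$$e^{-2\Lambda}ru'=F(u),\qquad -e^{-2\Lambda}rv'=F(-v),$$

$$F(u)=6-(1-2C)u(u-1)+(u-4)(E+\Pi)-\kappa u(C+\Pi).\tag{17}$$

For $2\le u\le3$, the inequalities $E\le3C$ and $\kappa\le3$ give

$$F(u)\ge(2+u)\left[3-u-2(3-u)C-2\Pi\right]\ge(2+u)(3-u-2\mathcal C).$$

For $0\le v\le2$, the inequalities $E\le3C$ and $\kappa\ge0$ give

$$F(-v)\ge(2-v)(3+v)-C(12+v-2v^2)-\Pi(4+v)\ge(2-v)(3+v)-\mathcal C(12+v-2v^2).$$

Assume $\mathcal C\le3/8$. The first lower bound vanishes at $u=3-2\mathcal C$. At $v=2-3\mathcal C\ge7/8$, the second equals $\mathcal C(2v^2+2v-3)$, which is positive.

Now $u$ starts from 3 at the center, and $v$ starts from $+\infty$ at the surface and is integrated inward. The comparison theorem for first-order equations gives $u\ge3-2\mathcal C$ and $v\ge2-3\mathcal C$ throughout the star. In particular $X_1$ has no zero in $(0,R]$, so $\mathcal D$ is positive. Moreover,

$$\mathcal K(r)\le\frac{6\,\Omega^2(r)}{5(1-\mathcal C)}\qquad(\mathcal C\le3/8).\tag{18}$$

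To express this through $M$ and $R$, we make the stronger assumption

$$\mathcal C\le\mathcal C_0\equiv\min\left\{\frac15,\ \frac{5c_0^2-1}{13c_0^2-1}\right\}.\tag{19}$$

For example, $\mathcal C_0=1/5$ if $c_0^2=1/3$, and $\mathcal C_0=5/29$ if $c_0^2=0.3$.

Let $\bar\varepsilon=3m/4\pi r^3$ and $W=r^4h\Phi'-r^3(\bar\varepsilon-\varepsilon)$. We have $\Omega^2=\frac{4\pi}{3}e^{2\Phi+2\Lambda}(\bar\varepsilon+3p)$ and $[r^3(\bar\varepsilon-\varepsilon)]'=r^3h\Phi'/c_s^2$. Differentiating and using Eq. (1), we find

$$(\ln\Omega^2)'=\frac{3W}{r^4(\bar\varepsilon+3p)},\qquad \left(e^{-\Phi-\Lambda}W\right)'=e^{-\Phi-\Lambda}r^3h\Phi'\left[5-c_s^{-2}-(3+c_s^{-2})\,r\Phi'\right].\tag{20}$$

Since $r\Phi'\le\mathcal C/(1-2\mathcal C)$, Eq. (19) makes the bracket nonnegative. As $W(0)=0$, it follows that $W\ge0$. Hence $\Omega$ is nondecreasing, and $\Omega^2\le M/R^3$.

Next, $C+\Pi=r^2\Omega^2e^{-2\Phi-2\Lambda}$, and $r(\Phi'+\Lambda')\le3\mathcal C/(1-2\mathcal C)\le1$. So $C+\Pi$ is also nondecreasing, and $\mathcal C=M/R$. By continuity, along a sequence of stars starting at small mass, Eq. (19) holds until $M/R$ first reaches $\mathcal C_0$.

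It remains to check that the tidal deformability is finite. For the regular static solution, $z=rH'/H$ starts from 2 and obeys [14]

$$rz'=-z^2-ze^{2\Lambda}(1+\Pi-E)+e^{2\Lambda}\left[6-5E-9\Pi-(E+\Pi)/c_s^2\right]+4(r\Phi')^2.$$

The square bracket is at least $6-27\mathcal C>0$, so $z$ stays positive. At the surface $z$ drops by $E/C\le3$, and so it exceeds $-3$ just outside the star. The decaying exterior solution is $Q_2^2(r/M-1)$. It is a series in inverse powers of its argument, with positive coefficients and leading power $-3$, so it has $z<-3$. The two solutions cannot match, which proves the claim.

Combining Eqs. (15) and (18), we obtain the main result. **For every entropy and lepton profile of a star with $1/4\le c_0^2\le c_s^2\le1$ that satisfies Eq. (19),**

$$\boxed{\ \omega_1^2\le\sum_{\omega_k^2>0}\omega_k^2\le\frac65\,\eta_+\,\frac{M}{R^2(R-M)}\ }\tag{21}$$

There is a matching lower bound. At the center $u+v\to5$, so $\mathcal K(0)=\frac65\Omega^2(0)$. The inequality $W\le r^4h\Phi'$ gives $(\ln\Omega^2)'\le\Phi'+\Lambda'$, and hence $\Omega^2(0)\ge e^{\Phi(0)}M/R^3$. Integrating $(e^{2\Phi})'=2r\Omega^2\le2rM/R^3$ gives $e^{2\Phi(0)}\ge1-3M/R$. Thin layers near the center therefore yield

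$$\sup_{\rm profiles}\omega_1^2\ge\frac65\,\eta_+\,\frac{M}{R^3}\sqrt{1-\frac{3M}{R}}.\tag{22}$$

The two bounds coincide as $M/R\to0$. For $M/R\le1/5$, the frequency in Eq. (22) is at least 71% of that in Eq. (21).

## V. Newly Born Strange Quark Stars

As in Refs. [1,2], neutrinos are trapped and weak reactions are in equilibrium. The state of the matter is fixed by the baryon density $n$, the entropy per baryon $S$ and the lepton fraction $Y_L$. Oscillations preserve $S$ and $Y_L$. In terms of the trace anomaly $\theta=\varepsilon-3p$, Eq. (2) reads

$$hA=-\left(\frac{\partial\theta}{\partial S}\right)_{p,Y_L}S'-\left(\frac{\partial\theta}{\partial Y_L}\right)_{p,S}Y_L'.\tag{23}$$

This is the relativistic Ledoux discriminant. For any equation of state, $\eta_+$ is thus the accumulated outward decrease of $\theta$ at fixed pressure, in units of $h$.

We now consider unpaired quark matter with

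$$\varepsilon=a(S,Y_L)\,n^{4/3}+b(S,Y_L)\,n^{2/3}+\tfrac12G_Vn^2+B.\tag{24}$$

The function $a>0$ is arbitrary and includes all scale-invariant interactions. The function $b\ge0$ describes quark masses to first order in their squares. The coupling $G_V\ge0$ is a flavor-blind vector repulsion, of the kind used to support heavy quark stars [15].

Denote the first three terms by $\varepsilon_4$, $\varepsilon_2$ and $\varepsilon_V$. Put $x=\varepsilon_2/\varepsilon_4$, $y=3\varepsilon_V/2\varepsilon_4$ and $\beta=b/\sqrt a$. Then $p=\varepsilon_4/3-\varepsilon_2/3+\varepsilon_V-B$, and

$$h=\tfrac43\varepsilon_4D_1,\qquad c_s^2=\frac{D_2}{3D_1},\qquad D_1=1+\frac x2+y,\qquad D_2=1-\frac x2+3y.$$

The terms in $n'$ cancel in Eq. (2), leaving

$$hA=\varepsilon_4\left(\frac1{3c_s^2}-1\right)(\ln a)'-\varepsilon_2\left(\frac1{3c_s^2}+1\right)(\ln b)'.$$

Equivalently,

$$A=-k_a(\ln a)'-k_\beta(\ln\beta)',\qquad k_a=\frac{3y(1+x)}{2D_1D_2},\qquad k_\beta=\frac{3x(1+2y)}{2D_1D_2}.\tag{25}$$

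Both coefficients are bounded independently of $G_V$. Indeed, $D_1D_2=(1-x^2/4)+(4+x)y+3y^2$. For $0\le x\le1$, this implies

$$\frac{D_1D_2}{y}\ge4+x+2\sqrt{3(1-x^2/4)}\ge4+2\sqrt3,\qquad D_1D_2\ge(1+2y)(1-x^2/4).\tag{26}$$

Let $V[f]=\int\max(-f',0)\,dr$, and let $x_m\le1$ be the largest value of $x$ in the star. For every $G_V$, $B$, $a$, $b$ and profile,

$$\eta_+\le\frac34(2-\sqrt3)(1+x_m)\,V[\ln a]+\frac{3x_m}{2(1-x_m^2/4)}\,V[\ln\beta].\tag{27}$$

To evaluate this, we take $a$ from the free massless gas of quarks, leptons, gluons and photons used in Ref. [2]. We assume that $S$ is nondecreasing outward, that $Y_L$ is nonincreasing, and that $0\le Y_L\le3/7$. The first law gives $\partial_S\ln a=nT/\varepsilon_4\ge0$ and $\partial_{Y_L}\ln a=n\mu_\nu/\varepsilon_4$. We bound the second derivative at all temperatures.

Let $\rho(\mu)=\mu^3/\pi^2+\mu T^2$. Then $n_q=\rho(\mu_q)$, $n_e=\rho(\mu_e)/3$ and $n_\nu=\rho(\mu_\nu)/6$. Neutrality and $\mu_s=\mu_d$ give $n_u=n+n_e$ and $n_d=n_s=n-n_e/2$. Hence

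$$\rho(\mu_u)-\rho(\mu_d)=\tfrac12\rho(\mu_e),\qquad \mu_u-\mu_d=\mu_\nu-\mu_e.$$

The common difference has the sign of $\mu_e$, so $Y_L\ge0$ forces $\mu_\nu\ge\mu_e\ge0$. It follows that $n_e\le\frac23Y_Ln\le\frac27n$, which implies $\mu_e\le\mu_d$. Convexity of $\rho$ then gives

$$\rho(\mu_\nu)-\rho(\mu_e)\le\rho(\mu_u)-\rho(\mu_d)=\tfrac12\rho(\mu_e).$$

Thus $n_\nu\le\frac34n_e$, that is, $n_\nu\le\frac37Y_Ln$.

With $\mu_0=(\pi^2n)^{1/3}$, we conclude that $\mu_\nu\le(18Y_L/7)^{1/3}\mu_0$. Cold flavor-symmetric quark matter has the least energy at given $n$, so $\varepsilon_4\ge\frac94\mu_0n$. Integrating $\partial_{Y_L}\ln a$ along the profile gives

$$V[\ln a]\le\frac13\left(\frac{18}{7}\right)^{1/3}\left[Y_L(0)^{4/3}-Y_L(R)^{4/3}\right].\tag{28}$$

We evaluate the mass term only to lowest order in $m_s^2/\mu_0^2$, $(\pi T/\mu_0)^2$ and $Y_L$. It is $\varepsilon_2=m_s^2(3\mu_s^2+\pi^2T^2)/4\pi^2$. To this order,

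$$T=\frac{\mu_0S}{3\pi^2},\qquad \mu_s=\mu_0\left(1-\frac{S^2}{27\pi^2}-\frac{Y_L}{9}\right),\qquad x=\frac{m_s^2}{3\mu_0^2}.$$

Up to additive constants, $\ln a=2S^2/27\pi^2$ and $\ln\beta=-2S^2/27\pi^2-2Y_L/9$. Therefore

$$V[\ln\beta]\lesssim\frac{2}{27\pi^2}\left[S(R)^2-S(0)^2\right].\tag{29}$$

## VI. Results and Discussions

Table I evaluates Eqs. (21) and (27)–(29) for all monotonic profiles with $0\le S\le4$ and $0\le Y_L\le0.4$. Star A, with $M=0.95\,M_\odot$ and $R=9$ km, corresponds to the 200 ms model of Ref. [1]. Star B has $M=1.4\,M_\odot$ and $R=12$ km.

For $x\le1/12$ one has $c_s^2>0.3$, and both stars have $M/R<5/29$. Equation (21) gives $f=\omega_1/2\pi\le2.50\sqrt{\eta_+}$ kHz for star A and $f\le1.99\sqrt{\eta_+}$ kHz for star B.

**Table I.** Ceilings on the quadrupole $g$-mode frequency. The first row uses no expansion in temperature or lepton fraction. The other rows use the lowest-order expression (29) and are estimates.

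| Quark matter | $\eta_+$ | Star A (kHz) | Star B (kHz) |
|---|---|---|---|
| $m_s=0$, any $G_V$ | 0.027 | 0.41 | 0.33 |
| $m_s\le\mu_0/2$, $G_V=0$ | 0.015 | 0.31 | 0.24 |
| $m_s\le\mu_0/2$, any $G_V$ | 0.044 | 0.53 | 0.42 |

Every entry lies below the 0.72–0.78 kHz found for NSs in Ref. [2]. The values of $\eta_+$ are also small enough for the expansion of Sec. II to apply.

For $G_V=0$, Eq. (25) gives $f\propto m_s$ at lowest order. This explains the vanishing of $f$ at $m_s=0$ found in Ref. [2]. A smooth profile stays well below the ceiling: the example (16) reaches 55% of it. Its frequency ratios are $1:0.63:0.47$, close to the bag-model values $1:(0.58\text{–}0.64):(0.39\text{–}0.44)$ of Ref. [2].

The order-of-magnitude gap, however, can fail even for massless quarks. Take star B with $b=0$ and $S\to0$, and let $Y_L$ fall from 0.4 to 0 across a thin layer near the center. This profile is convectively stable. Minimizing the quark and lepton energies separately gives

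$$\frac{a(0,Y_L)}{a(0,0)}\ge1+\frac13(2Y_L)^{1/3}Y_L,$$

so $\ln a$ falls by at least 0.116.

For $b=0$ one has $k_a=\frac38(4-3c_s^2-c_s^{-2})$, which exceeds 0.18 when $0.49\le c_s^2\le0.69$. This range can be arranged in the layer by the choice of $G_V$, with $B$ and the central pressure fixing $M$ and $R$. Then $\eta_+>0.020$, and Eq. (22) gives $f>0.21$ kHz for a sufficiently thin and central layer. This is within a factor of four of the NS values. Relativistic constituents alone therefore do not guarantee a tenfold suppression.

Vector repulsion can also reverse the sign of the thermal buoyancy. For $b=0$, $G_V>0$ and uniform $Y_L$, Eq. (25) gives $A=-k_a(nT/\varepsilon_4)S'$. An entropy that increases outward is then convectively unstable, because hotter matter has the larger energy density at equal pressure. With the mass term included, the reversal occurs at lowest order when $y>x$, that is, when

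$$G_Vn>m_s^2/\mu_0.$$

The threshold corresponds to $c_s^2\simeq0.36$ for $m_s=\mu_0/2$. The general relativistic criterion, and its inversion in a quark–hadron mixed phase, were discussed by Yudin *et al.* [16]. Here the inversion occurs in a single phase with positive thermal pressure.

These results have definite limits. They concern bare, nonrotating, inviscid, single-fluid stars, and do not cover a hadronic mantle or superfluid dynamics. Equations (14) and (21) do not depend on the form of the equation of state, but Table I does. In particular, the density-dependent masses of the NJL model lie outside Eq. (24), and for that model $\eta_+$ must be obtained from Eq. (23).

The resulting test works in one direction. A $g$-mode above the ceiling excludes an SQS of the corresponding class, mass and radius. A low frequency does not establish an SQS, since a weakly stratified NS can also produce one.

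## VII. Conclusions

We have derived a sum rule for the $g$-modes of self-bound stars in general relativity, to leading order in the buoyancy. It determines the highest frequency that any stratification of given strength can produce. Equations (21) and (22) bracket that frequency in terms of the mass, the radius and the isobaric variation of the trace anomaly.

For quark matter of the form (24), this variation is bounded uniformly in the vector coupling. The low frequencies found in Refs. [1,2] thus reflect a ceiling that holds beyond their models and profiles. For the stars considered here the ceiling is a few hundred hertz, and stable configurations exist with frequencies above 0.2 kHz. A search for newly born SQSs should use this ceiling rather than a fixed band near 100 Hz.

## References

[1] W.-j. Fu, H.-q. Wei and Y.-x. Liu, Phys. Rev. Lett. **101**, 181102 (2008), arXiv:0810.1084.

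[2] W.-j. Fu, Z. Bai and Y.-x. Liu, *Identifying the QCD Phase Transitions via the Gravitational Wave Frequency*, arXiv:1701.00418.

[3] W. Wei, M. Salinas, T. Klähn, P. Jaikumar and M. Barry, Astrophys. J. **904**, 187 (2020), arXiv:1811.11377.

[4] T. Zhao, C. Constantinou, P. Jaikumar and M. Prakash, Phys. Rev. D **105**, 103025 (2022).

[5] D. Morales-Zapien, P. Jaikumar and T. Klähn, arXiv:2604.11815.

[6] P. J. Kalita and B. Kumar, arXiv:2609.25175.

[7] T. Zhao and J. M. Lattimer, Phys. Rev. D **106**, 123002 (2022).

[8] H. Sotani and H. Togashi, arXiv:2608.02463.

[9] L. S. Finn, Mon. Not. R. Astron. Soc. **222**, 393 (1986); **232**, 259 (1988).

[10] K. H. Lockitch, N. Andersson and J. L. Friedman, Phys. Rev. D **63**, 024019 (2001).

[11] K. S. Thorne and A. Campolattaro, Astrophys. J. **149**, 591 (1967).

[12] S. Detweiler and L. Lindblom, Astrophys. J. **292**, 12 (1985).

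[13] L. S. Finn, Mon. Not. R. Astron. Soc. **227**, 265 (1987); P. N. McDermott, *ibid.* **245**, 508 (1990).

[14] T. Damour and A. Nagar, Phys. Rev. D **80**, 084035 (2009); S. Postnikov, M. Prakash and J. M. Lattimer, *ibid.* **82**, 024016 (2010).

[15] T. Klähn and T. Fischer, Astrophys. J. **810**, 134 (2015); L. L. Lopes, C. Biesdorf and D. P. Menezes, Phys. Scr. **96**, 065303 (2021).

[16] A. V. Yudin, M. Hempel, D. K. Nadyozhin and T. L. Razinkova, Mon. Not. R. Astron. Soc. **455**, 4325 (2016), arXiv:1507.04598.
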